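\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\tmix}{\tau_{\operatorname{mix}}}
\newcommand{\HR}{\mathrm{H\&R}}
\newcommand{\gHR}{\mathrm{gH\&R}}

\title{A Short Proof of the Mixing Time Bound for Hit-and-Run\\ in Gaussian Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bou-Rabee, Eberle and Oberd\"orster showed that Hit-and-Run with a Gaussian target mixes in total variation at its Wasserstein contraction rate, which in some cases is ballistic. Most of their proof is a relative entropy estimate for the singular one-step transition density. We give a short proof that avoids this density. Once the directions of $2d+1$ steps are fixed, a change of the starting point can be undone by an explicit translation of the Gaussian noise, whose size is controlled by one chi-squared moment. The resulting bound has explicit constants and needs only a first moment of the initial distribution. A variant of the argument covers every distribution of directions and removes the condition number from the logarithm.
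\end{abstract}

\section{Introduction}

Hit-and-Run is a Markov chain Monte Carlo method that repeatedly draws a random line through the current state and resamples the state from the target restricted to that line. It goes back to Turchin \cite{Tu} and Smith \cite{Sm}. If only lines parallel to the coordinate axes are allowed, it becomes the random-scan Gibbs sampler. Andersen and Diaconis \cite{AD} survey many other variants.

For uniform distributions on convex bodies, Lov\'asz \cite{Lo} and Lov\'asz and Vempala \cite{LV} proved polynomial mixing by conductance methods. Recent refinements are due to Chen and Eldan \cite{CE}, Zhang \cite{Zh}, and Kook and Vempala \cite{KV}. Ascolani, Lavenant and Zanella \cite{ALZ} proved entropy contraction for smooth, strongly log-concave targets, at the diffusive rate $(\kappa d)^{-1}$ in dimension $d$ with condition number $\kappa$. L\"orler and Oberd\"orster \cite{LO} obtained $L^2$ rates beyond log-concavity.

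For a Gaussian target $\gamma^\C=\mathcal N(0,\C)$, Bou-Rabee, Eberle and Oberd\"orster \cite{BEO} identified the sharp order of the Wasserstein contraction rate. It is
\begin{equation}\label{eq:rate}
\rho\ =\ \frac12\inf_{|\zeta|=1}\E_{v\sim\tau}\Bigl(\zeta\cdot\frac{\C^{-1/2}v}{|\C^{-1/2}v|}\Bigr)^2\;,
\end{equation}
where $\tau$ is the distribution of the directions. For uniform directions in two dimensions, $\rho$ is of the ballistic order $\kappa^{-1/2}$. Their main theorem states that, for uniform directions in any dimension, the total variation mixing time from an initial distribution $\nu$ satisfies
\begin{equation}\label{eq:BEO}
\tmix(\eps,\nu)\ \le\ C\rho^{-1}\log\Bigl(C'\max(\kappa,M,m^{-1})\,d\,\eps^{-1}\,\W_2(\nu,\gamma^\C)\Bigr)
\end{equation}
with absolute constants $C,C'$. Here $m$ and $M$ are the smallest and largest eigenvalues of $\C^{-1}$, $\kappa=M/m$, and $\W_p$ is the $L^p$ Wasserstein distance for the norm $|x|_{\C^{-1/2}}=|\C^{-1/2}x|$. A lower bound on the argument of the logarithm is implicit in \eqref{eq:BEO}, since otherwise the right-hand side is negative for $\nu$ close to $\gamma^\C$.

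\paragraph{Main result for Hit-and-Run}
We give a short, self-contained proof of \eqref{eq:BEO}. Theorem~\ref{thm:main} below states that, for all $\nu$ and all $\eps>0$,
\[
\tmix(\eps,\nu)\ \le\ \rho^{-1}\log\Bigl(15\max\bigl(1,\ \kappa^{1/2}\,d\,\eps^{-1}\,\W_1(\nu,\gamma^\C)\bigr)\Bigr)\;.
\]
Since $\W_1\le\W_2$ and $\kappa^{1/2}\le\kappa$, this gives \eqref{eq:BEO} with $C=1$ and $C'=15$ whenever the quantity multiplying $C'$ is at least $1$. Any other positive threshold changes only $C'$.

As in \cite{BEO}, we combine Wasserstein contraction with an overlap bound, in the manner of the one-shot couplings of Roberts and Rosenthal \cite{RR}. The contraction argument takes a few lines and is theirs; we repeat it in Lemma~\ref{lem:contr}. The long part of \cite{BEO} is the overlap bound for a single step. It splits the relative entropy of two transition densities into four terms, cuts out a ball around the singularity, and finally tunes the radius of that ball. We bypass this estimate by allowing $2d+1$ steps instead of one. The extra steps are harmless because $\rho^{-1}\ge 2d$, and with this many directions the overlap becomes a matter of linear algebra.

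The ingredients have precedents. Narayanan and Srivastava \cite[Section 4]{NS} prove a multi-step overlap bound for a coordinate walk by fixing the updated coordinates and comparing Gaussians of equal covariance. Pillai and Smith \cite{PS} follow a contractive coupling of Kac's walk by a non-Markovian one, which they control through singular values of a random matrix. Shifting the noise to bring one copy onto another is the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}, developed in discrete time by Altschuler and Chewi \cite{AC}. Our contribution is the explicit shift in Lemma~\ref{lem:steer} and its use for Hit-and-Run.

\paragraph{Main result for general directions}
Theorem~\ref{thm:general}, which is not needed for \eqref{eq:BEO}, extends the mixing bound to every $\tau$ with $\rho>0$, including the random-scan Gibbs sampler. In that bound, $\kappa$ no longer appears inside the logarithm.

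\paragraph{General steering lemma for random projections}
For $a\in\R^d\setminus\{0\}$, write $\hat a=a/|a|$ and $\Pi_a=I_d-\hat a\otimes\hat a$. Given nonzero vectors $a_1,\dots,a_N\in\R^d$, a starting point $y\in\R^d$ and an input $\xi\in\R^N$, define
\begin{equation}\label{eq:F}
F(y,\xi)\ =\ y_N\;,\qquad\text{where}\quad y_0=y\quad\text{and}\quad y_k\ =\ \Pi_{a_k}y_{k-1}+\xi_k\,\hat a_k\;.
\end{equation}
We use the convention $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. The only total variation distance we compute is the standard one between translated Gaussians: for $Z\sim\mathcal N(0,I_N)$ and $s\in\R^N$,
\begin{equation}\label{eq:shift}
\TV\bigl(\law(Z+s),\,\law(Z)\bigr)\ =\ \mathbb P\bigl(|Z_1|\le|s|/2\bigr)\ \le\ |s|/\sqrt{2\pi}\;.
\end{equation}

\begin{lemma}\label{lem:steer}
Let $Z\sim\mathcal N(0,I_N)$. If $\tilde y-y=\sum_{k=1}^Nc_ka_k$ for some $c\in\R^N$, then
\[
\TV\bigl(\law F(y,Z),\,\law F(\tilde y,Z)\bigr)\ \le\ \sqrt{\frac N{2\pi}}\ |c|\,\Bigl(\sum_{k=1}^N|a_k|^2\Bigr)^{1/2}\;.
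\]
\end{lemma}

The idea is to remove the term $c_ka_k$ from the difference of the two copies at step $k$.

\begin{proof}
Set $r_k=\sum_{j>k}c_ja_j$ and $s_k=\hat a_k\cdot r_k$. Since $r_{k-1}-r_k$ is a multiple of $a_k$,
\[
\Pi_{a_k}r_{k-1}+s_k\,\hat a_k\ =\ \Pi_{a_k}r_k+(\hat a_k\cdot r_k)\,\hat a_k\ =\ r_k\;.
\]
As $r_0=\tilde y-y$ and $r_N=0$, this says that $F(\tilde y-y,s)=0$. The map $F$ is linear, so $F(y,Z)=F(\tilde y,Z+s)$. By \eqref{eq:shift}, the distance in question is therefore at most $|s|/\sqrt{2\pi}$. Finally, $|s_k|\le|r_k|\le|c|\,(\sum_j|a_j|^2)^{1/2}$ for every $k$, by the Cauchy--Schwarz inequality.
\end{proof}

\paragraph{Organization of paper}
Section~\ref{sec:sampler} defines the sampler and puts it in the form \eqref{eq:F}. Section~\ref{sec:gauss} proves the contraction and overlap bounds and deduces the main theorem. Section~\ref{sec:general} treats general directions.

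\section{The sampler in natural coordinates}\label{sec:sampler}

Let $\C$ be a positive definite $d\times d$ matrix and $\tau$ a probability measure on $\mathbb S^{d-1}$. From a state $x$, \emph{generalized Hit-and-Run} draws $v\sim\tau$ and moves to $x+Hv$, where $H$ has density proportional to $h\mapsto\exp(-\frac12|x+hv|_{\C^{-1/2}}^2)$. We denote its kernel by $\pi_{\gHR}$, and by $\pi_{\HR}$ when $\tau$ is uniform. The move depends on $v$ only through the line it spans. For $\pi_{\HR}$ we may therefore draw $v$ from $\mathcal N(0,I_d)$ instead.

Following \cite{BEO}, we pass to the coordinates $y=\C^{-1/2}x$ and set $a=\C^{-1/2}v$. This does not affect total variation distances. The line becomes $\{\Pi_ay+t\hat a:t\in\R\}$, and $|\Pi_ay+t\hat a|^2=|\Pi_ay|^2+t^2$, so the new value of $t$ is standard normal. Hence the chain is
\begin{equation}\label{eq:chain}
Y_k\ =\ \Pi_{a_k}Y_{k-1}+Z_k\,\hat a_k\;,\qquad a_k=\C^{-1/2}v_k\;,
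\end{equation}
where $Y_0$, the directions $v_k$ and the variables $Z_k\sim\mathcal N(0,1)$ are all independent. This is the recursion \eqref{eq:F} with input $Z$. Since $\Pi_a+\hat a\otimes\hat a=I_d$, each step preserves $\mathcal N(0,I_d)$ for every fixed direction. In particular, $\gamma^\C$ is invariant.

In this notation, $2\rho=\inf_{|\zeta|=1}\E(\zeta\cdot\hat a)^2$. For uniform $\tau$, this is the minimum of a positive continuous function on the sphere, so $\rho>0$. For any $\tau$, summing $\E(\zeta\cdot\hat a)^2$ over an orthonormal basis gives $1$, and so
\begin{equation}\label{eq:rhod}
\rho^{-1}\ \ge\ 2d\;.
\end{equation}

\section{Hit-and-Run in Gaussian distributions}\label{sec:gauss}

\subsection{Wasserstein contraction}

The following lemma is from \cite{BEO}. The same computation underlies the analysis of the randomized Kaczmarz algorithm by Strohmer and Vershynin \cite{SV}.

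\begin{lemma}\label{lem:contr}
Let $P_n=\Pi_{a_n}\cdots\Pi_{a_1}$. For every $z\in\R^d$, $p\in\{1,2\}$ and all probability measures $\nu,\eta$ on $\R^d$,
\[
\E|P_nz|^2\ \le\ e^{-2\rho n}|z|^2\qquad\text{and}\qquad \W_p\bigl(\nu\pi_{\gHR}^n,\,\eta\pi_{\gHR}^n\bigr)\ \le\ e^{-\rho n}\,\W_p(\nu,\eta)\;.
\]
\end{lemma}

\begin{proof}
We have $\E|\Pi_az|^2=|z|^2-\E(z\cdot\hat a)^2\le(1-2\rho)|z|^2$. The directions are independent, so iterating gives the first bound. For the second, start two copies of \eqref{eq:chain} from any coupling of the initial laws, and drive them by the same $v_k$ and $Z_k$. Then $\tilde Y_n-Y_n=P_n(\tilde Y_0-Y_0)$. The first bound and Jensen's inequality give $\E|\tilde Y_n-Y_n|^p\le e^{-p\rho n}\,\E|\tilde Y_0-Y_0|^p$.
\end{proof}

The rate cannot be improved by more than a factor of two. Indeed, the mean of $Y_1$ given $Y_0=y$ is $(I_d-S)y$, where $S=\E\,\hat a\otimes\hat a$ has smallest eigenvalue $2\rho$. If $\tilde y-y$ is a corresponding eigenvector, every coupling satisfies $\E|\tilde Y_1-Y_1|\ge(1-2\rho)|\tilde y-y|$.

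\subsection{Mixing of Hit-and-Run}

Let $\tmix(\eps,\nu)=\inf\{n\in\mathbb N:\TV(\nu\pi_{\HR}^n,\gamma^\C)\le\eps\}$, and let $\rho$ be given by \eqref{eq:rate} with $\tau$ uniform.

\begin{theorem}\label{thm:main}
For every probability measure $\nu$ on $\R^d$ and every integer $n\ge0$,
\begin{equation}\label{eq:decay}
\TV\bigl(\nu\pi_{\HR}^{\,n+2d+1},\,\gamma^\C\bigr)\ \le\ 2\kappa^{1/2}d\;e^{-\rho n}\,\W_1(\nu,\gamma^\C)\;.
\end{equation}
Consequently, for every $\eps>0$,
\[
\tmix(\eps,\nu)\ \le\ \rho^{-1}\log\Bigl(15\max\bigl(1,\ \kappa^{1/2}\,d\,\eps^{-1}\,\W_1(\nu,\gamma^\C)\bigr)\Bigr)\;.
\]
\end{theorem}

The proof follows the overlap bound in the next subsection.

\subsection{Multi-step overlap of Hit-and-Run}

To apply Lemma~\ref{lem:steer}, we must write the difference of two starting points as a combination of the sampled directions with small coefficients. For Gaussian directions, this is the classical computation of the mean of an inverse Wishart matrix, which we include in the proof.

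\begin{lemma}\label{lem:overlap}
Let $N=2d+1$. For all $x,\tilde x\in\R^d$,
\[
\TV\bigl(\pi_{\HR}^N(x,\cdot),\,\pi_{\HR}^N(\tilde x,\cdot)\bigr)\ \le\ 2\kappa^{1/2}d\;|x-\tilde x|_{\C^{-1/2}}\;.
\]
\end{lemma}

\begin{proof}
Assume $u=\tilde x-x\ne0$, and extend $\zeta_1=u/|u|$ to an orthonormal basis $\zeta_1,\dots,\zeta_d$. Take the directions $v_1,\dots,v_N$ to be the columns of a $d\times N$ matrix $G$ with independent standard normal entries. Then the vectors $b_i=G^T\zeta_i$ are independent standard Gaussians in $\R^N$.

Let $h$ be the orthogonal projection of $b_1$ onto $\{b_2,\dots,b_d\}^\perp$. This subspace is independent of $b_1$ and almost surely has dimension $d+2$. Thus $|h|^2$ is chi-squared with $d+2$ degrees of freedom, and $\E|h|^{-2}=1/d$. Moreover, $\zeta_i\cdot Gh=b_i\cdot h$ equals $|h|^2$ for $i=1$ and vanishes otherwise. Hence $c=|u|\,h/|h|^2$ solves $Gc=u$. With $a_k=\C^{-1/2}v_k$, we obtain
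\[
\C^{-1/2}u\ =\ \sum_{k=1}^Nc_ka_k\;,\qquad \E|c|^2\ =\ \frac{|u|^2}{d}\;,\qquad \E\sum_{k=1}^N|a_k|^2\ =\ N\operatorname{tr}\C^{-1}\ \le\ NdM\;.
\]
Given $G$, the vectors $c$ and $a_k$ are fixed and the noise in \eqref{eq:chain} is still $\mathcal N(0,I_N)$, so Lemma~\ref{lem:steer} applies. Averaging over $G$, the convexity of $\TV$ and the Cauchy--Schwarz inequality yield
\[
\TV\bigl(\pi_{\HR}^N(x,\cdot),\,\pi_{\HR}^N(\tilde x,\cdot)\bigr)\ \le\ \sqrt{\frac N{2\pi}}\ \frac{|u|}{\sqrt d}\ \sqrt{NdM}\ =\ \frac{N}{\sqrt{2\pi}}\,M^{1/2}|u|\;.
\]
To conclude, use $N/\sqrt{2\pi}\le2d$ and $|u|\le m^{-1/2}|u|_{\C^{-1/2}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrate Lemma~\ref{lem:overlap} against couplings of $\nu\pi_{\HR}^n$ and $\gamma^\C$. Since $\gamma^\C$ is invariant, the left-hand side of \eqref{eq:decay} is at most $2\kappa^{1/2}d\;\W_1(\nu\pi_{\HR}^n,\gamma^\C\pi_{\HR}^n)$. Lemma~\ref{lem:contr} then gives \eqref{eq:decay}.

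Set $\Lambda=\max(1,\kappa^{1/2}d\,\eps^{-1}\W_1(\nu,\gamma^\C))$, which we may assume finite. The right-hand side of \eqref{eq:decay} is at most $\eps$ for $n=\lceil\rho^{-1}\log(2\Lambda)\rceil$. By \eqref{eq:rhod}, $2d+2\le2\rho^{-1}$. Therefore
\[
\tmix(\eps,\nu)\ \le\ \rho^{-1}\log(2\Lambda)+2d+2\ \le\ \rho^{-1}\log(2e^2\Lambda)\ \le\ \rho^{-1}\log(15\Lambda)\;.\qedhere
\]
\end{proof}

\section{Mixing for general directions}\label{sec:general}

No Lipschitz bound like Lemma~\ref{lem:overlap} can hold for every $\tau$. For example, when $d\ge2$ the Gibbs sampler leaves a given coordinate untouched with positive probability after any number of steps. Translating the noise still works if we allow an additive error. It is well known that a Gibbs sampler with a fixed scan is a Gaussian autoregression in this setting; see Roberts and Sahu \cite{RS}. We use this fact conditionally on the directions.

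\begin{theorem}\label{thm:general}
For every $\tau$, every probability measure $\nu$ on $\R^d$ and every integer $n\ge1$,
\[
\TV\bigl(\nu\pi_{\gHR}^n,\,\gamma^\C\bigr)\ \le\ 2d\,e^{-2\rho n}+e^{-\rho n}\,\W_1(\nu,\gamma^\C)\;.
\]
If $\rho>0$ and $\eps\in(0,1)$, this is at most $\eps$ once
\[
n\ \ge\ \rho^{-1}\log\Bigl(2\max\bigl(d^{1/2}\eps^{-1/2},\ \eps^{-1}\W_1(\nu,\gamma^\C)\bigr)\Bigr)\;.
\]
\end{theorem}

\begin{proof}
Fix $n$ directions. Then $F(y,\xi)=P_ny+B\xi$ for a $d\times n$ matrix $B$. Every step preserves $\mathcal N(0,I_d)$, so $P_nP_n^T+BB^T=I_d$.

Suppose that the Frobenius norm satisfies $\|P_n\|_{\mathrm F}^2\le\frac12$, so that $BB^T\succeq\frac12I_d$. For $z=y-\tilde y$, the vector $s=B^T(BB^T)^{-1}P_nz$ then satisfies
\[
F(y,Z)\ =\ F(\tilde y,Z+s)\qquad\text{and}\qquad|s|^2\ \le\ 2|P_nz|^2\;.
\]
By \eqref{eq:shift}, the laws of $F(y,Z)$ and $F(\tilde y,Z)$ are at distance at most $|P_nz|$.

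Applying Lemma~\ref{lem:contr} to each basis vector gives $\E\|P_n\|_{\mathrm F}^2\le d\,e^{-2\rho n}$. We now average over the directions and use Markov's inequality. For $x=\C^{1/2}y$ and $\tilde x=\C^{1/2}\tilde y$,
\[
\TV\bigl(\pi_{\gHR}^n(x,\cdot),\,\pi_{\gHR}^n(\tilde x,\cdot)\bigr)\ \le\ \mathbb P\bigl(\|P_n\|_{\mathrm F}^2>\tfrac12\bigr)+\E|P_nz|\ \le\ 2d\,e^{-2\rho n}+e^{-\rho n}|z|\;.
\]
Integrating against couplings of $\nu$ and $\gamma^\C$ proves the first claim. For $n$ as in the second claim, each of the two terms is at most $\eps/2$.
\end{proof}

For Hit-and-Run with $\C=\operatorname{diag}(\kappa,1)$, the rate is $\rho=\frac12(\kappa^{1/2}+1)^{-1}$, as computed in \cite{BEO}. For fixed $\eps$ and bounded $\W_1(\nu,\gamma^\C)$, Theorem~\ref{thm:general} thus gives a mixing time $O(\kappa^{1/2})$, with no factor $\log\kappa$.

\end{document}
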